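# A Short Proof of the Geometric Error Bounds for High-Dimensional Linear Inverse Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a self-contained proof of the theorem of Cai, Liang and Rakhlin on the error of atomic norm minimization under Gaussian design. The known proof rests on Gordon's min–max comparison theorem and on Gaussian concentration. We replace both by one lemma, whose proof uses a single first derivative and the fact that a centered normal variable has nonnegative integral over an upper half-line. The same lemma gives feasibility of the de-biasing program. The accompanying minimax lower bound follows by placing a hypercube inside the tangent cone.

## 1 Introduction

Sparse regression, trace regression, and the recovery of sign vectors and orthogonal matrices are all instances of the model
$$
Y=XM+Z. \tag{1}
$$
Here $X\in\mathbb R^{n\times p}$ and $Y\in\mathbb R^n$ are observed, $Z$ is noise, and $M\in\mathbb R^p$ is simple relative to a set of atoms $\mathcal A$. Cai, Liang and Rakhlin [CLR] treat these problems with one convex program. Their main theorem (Theorem 1 there) bounds its error through the geometry of the tangent cone at $M$. Two companion theorems concern confidence intervals and a minimax lower bound. Theorem numbers and quoted statements refer to the arXiv text of [CLR].

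### 1.1 Earlier Work

The proof in [CLR] combines a short deterministic argument, descended from the analysis of the Dantzig selector [CT, BRT], with two probabilistic estimates. The noise must be small in the dual norm, and $X$ must not shrink any vector of the tangent cone by much. These estimates carry the difficulty, and both come from cited theorems.

The first uses Gaussian concentration with the sharp exponent. This is usually derived from isoperimetry, a logarithmic Sobolev inequality or stochastic calculus; see [BLM]. The second uses Gordon's inequality [G85, G88], following [CRPW]. Chatterjee, Chen and Banerjee [CCB] obtain a closely related error bound with Gordon's constant.

The standard proof of Gordon's inequality writes $\min_h\|Xh\|_2$ as a min–max of a doubly indexed process and replaces this by a smooth surrogate. It then interpolates, integrates by parts, and checks the signs of mixed second derivatives. See [K], and [GS] for a recent account of this method. The small-ball method [T] and the matrix deviation inequality [LMPV] cover more designs, but do not give the constants in [CLR].

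### 1.2 The Geometric Idea

We rotate the Gaussian matrix into a Gaussian vector and differentiate a finite maximum directly. The derivative is that of the winning index, and it equals the component of the Gaussian data in a certain direction. Moving the data in this direction can only increase the winner's lead. The winning event is therefore an upper half-line in that component, and the derivative has nonnegative mean.

Applied to directions in the tangent cone, the resulting inequality controls the design. Applied to an orthonormal set, it gives concentration and so controls the noise.

The rotation is the classical interpolation going back to Slepian [S], whose lemma also has a geometric proof [C]. Conditioning so that a selection event becomes an interval is familiar from selective inference [LSST]. We are not aware of an earlier use of the half-line argument for the two estimates needed here. The estimates themselves are known.

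### 1.3 Our Contributions

- **A proof of the main theorem from first principles.** Section 5.1 contains the whole proof and cites no comparison or concentration theorem. It needs no min–max, no surrogate for the maximum, no second derivatives and no integration by parts. The deterministic step is that of [CLR].
- **Short proofs of the companion theorems.** Feasibility of the de-biasing program follows from the same lemma by duality. The lower bound needs neither Fano's inequality nor an upper isometry bound.

Two statements in [CLR] need a correction when read literally. Remarks 1 and 2 give the corrections and the counterexamples that force them.

### 1.4 Organization of the Paper

Section 2 fixes notation and recalls the programs. Section 3 states the theorems and the key lemmas, and Section 4 comments on them. All proofs are in Section 5.

## 2 Preliminaries and Algorithms

We write $|\cdot|$ for the Euclidean or Frobenius norm, $B_2^p$ for the Euclidean unit ball, and $X^*$ for the transpose. Throughout, $G\in\mathbb R^{n\times p}$, $\xi\in\mathbb R^n$ and $g\in\mathbb R^p$ are independent, with independent standard normal entries. In the *Gaussian setting*, $X=G/\sqrt n$, and $Z\sim N(0,\sigma^2I_n/n)$ is independent of $X$.

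### 2.1 Convex Geometry and Complexity Measures

The atom set $\mathcal A$ is compact, and its convex hull is the unit ball of a norm $\|\cdot\|_{\mathcal A}$ on $\mathbb R^p$. The dual norm is $\|x\|_{\mathcal A}^*=\max_{a\in\mathcal A}\langle x,a\rangle$. As in [CLR], we normalize so that $\max_{a\in\mathcal A}|a|=1$.

The Gaussian width of a bounded set is $w(K)=\mathbb E\sup_{h\in K}\langle g,h\rangle$, with $g$ of the appropriate dimension. For $M\ne0$, the tangent cone, its asphericity ratio and its width are
$$
T=\operatorname{cone}\{h:\|M+h\|_{\mathcal A}\le\|M\|_{\mathcal A}\},\qquad
\gamma=\sup_{h\in T\setminus\{0\}}\frac{\|h\|_{\mathcal A}}{|h|},\qquad
w_T=w(B_2^p\cap T).
$$
We leave aside the trivial case $M=0$, in which $T=\{0\}$.

The lower bound involves the Sudakov estimate and the volume ratio,
$$
e_T=\sup_{\epsilon>0}\epsilon\sqrt{\log\mathcal N(B_2^p\cap T,\epsilon)},\qquad
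v_T=\sqrt p\left(\frac{\operatorname{vol}(B_2^p\cap T)}{\operatorname{vol}(B_2^p)}\right)^{1/p},
$$
where $\mathcal N$ is the Euclidean covering number.

### 2.2 Programs for Estimation and Inference

The estimator of [CLR] is
$$
\hat M\in\operatorname*{arg\,min}_{M'}\big\{\|M'\|_{\mathcal A}:\ \|X^*(Y-XM')\|_{\mathcal A}^*\le\lambda\big\}, \tag{2}
$$
with their tuning parameter
$$
\lambda=\frac{\sigma}{\sqrt n}\Big(w(X\mathcal A)+\delta\max_{a\in\mathcal A}|Xa|\Big). \tag{3}
$$
For inference, one chooses $\eta$ and $\Omega\in\mathbb R^{p\times p}$, depending on the data only through $X$, such that
$$
\|X^*X\Omega^*e_i-e_i\|_{\mathcal A}^*\le\eta\qquad(1\le i\le p). \tag{4}
$$
The de-biased estimator is $\tilde M=\hat M+\Omega X^*(Y-X\hat M)$.

## 3 Local Geometric Theory

We work in the Gaussian setting, with $0<c<1$, $\delta>0$ and
$$
n\ge (w_T+2\delta)^2/c^2. \tag{5}
$$
This is implied by the hypothesis $n\ge 4(w_T+\delta)^2/c^2\vee 1/c$ of [CLR].

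### 3.1 Upper Bound

**Theorem 1 (Convergence rate).** *Under (5), with probability at least $1-2e^{-\delta^2/2}$, every solution of (2) satisfies*
$$
|\hat M-M|\le\frac{2\gamma\lambda}{(1-c)^2},\qquad
\|\hat M-M\|_{\mathcal A}\le\frac{2\gamma^2\lambda}{(1-c)^2},\qquad
|X(\hat M-M)|\le\frac{2\gamma\lambda}{1-c}.
$$

**Remark 1.** These are the bounds that the proof in [CLR] establishes, there with probability $1-3e^{-\delta^2/2}$. That paper adopts the convention $\lambda\asymp\sigma w(X\mathcal A)/\sqrt n$ and prints the latter quantity in place of $\lambda$. Under this convention, Theorem 1 gives the printed rates.

As an exact inequality, the version without the $\delta$ term is false. Take $p=1$, $\mathcal A=\{\pm1\}$, $M=\sigma=1$, $c=1/2$ and $\delta=10$. Then (2) is soft thresholding, and $\sqrt n(\hat M-M)$ converges in law to $N(-10-\sqrt{2/\pi},\,1)$. The printed bound on its absolute value tends to $8\sqrt{2/\pi}<7$.

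The proof of Theorem 1 rests on the following inequality.

**Lemma 1.** *Let $S\subset\mathbb R^p$ be a nonempty finite set of unit vectors, let $f:\mathbb R^n\to\mathbb R$ be $1$-Lipschitz, and let $(b_k)_{k\in S}$ be real numbers. Then*
$$
\mathbb E\max_{k\in S}\big[f(Gk)+b_k\big]\le\mathbb Ef(\xi)+\mathbb E\max_{k\in S}\big[\langle g,k\rangle+b_k\big].
$$

When $f$ or $-f$ is a norm and $b_k=0$, this is the Chevet–Gordon inequality; see [G85]. Gaussian comparisons with offsets appear in [V]. Two choices of $S$ give the two classical estimates we need.

**Lemma 2.** *For every $\delta>0$, each of the following holds with probability at least $1-e^{-\delta^2/2}$.*

*(i) For a given $L$-Lipschitz function $f$, $\ f(\xi)\le\mathbb Ef(\xi)+L\delta$.*

*(ii) For a given nonempty set $S$ of unit vectors, $\ \inf_{h\in S}|Gh|\ge\sqrt n-1/\sqrt n-w(S)-\delta$.*

### 3.2 Confidence Intervals and Hypothesis Testing

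**Theorem 2 (Inference).** *Assume (5).*

*(a) With probability at least $1-2e^{-n/51}$, program (4) is feasible for every $\eta\ge8w(X\mathcal A)/\sqrt n$.*

*(b) For feasible $\Omega$, we have $\tilde M-M=\Omega X^*Z+\Delta$. Given $X$, the first term is $N(0,\sigma^2\Omega X^*X\Omega^*/n)$. On the event of Theorem 1,*
$$
\|\Delta\|_\infty\le\frac{2\gamma^2\lambda\eta}{(1-c)^2}.
$$

*(c) Consider a sequence of problems with $c$ fixed, $\delta\to\infty$, $\eta$ as in (a), and $\sqrt n\,\gamma^2\lambda\eta/\sigma\to0$ in probability. Let $v$ be deterministic with $|v|=1$ and $\|v\|_1$ bounded, and put $s=|X\Omega^*v|$. Then*
$$
\frac{\sqrt n}{\sigma}\langle v,\tilde M-M\rangle=sU+o_P(1),
$$
*where $U$ is standard normal and independent of $X$. Moreover,*
$$
\frac{\sqrt n\,\langle v,\tilde M-M\rangle}{\sigma s}\ \Longrightarrow\ N(0,1) \tag{6}
$$
*for every feasible $\Omega$ if $\eta\|v\|_{\mathcal A}\to0$ in probability. When $p\ge n$, (6) holds without this last condition for a suitable $\Omega$, depending on $v$, that is feasible at level $2\eta$.*

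**Remark 2.** We read "high probability" in [CLR] as $\delta\to\infty$. For their choices $\lambda\asymp\sigma w(X\mathcal A)/\sqrt n$ and $\eta\asymp w(X\mathcal A)/\sqrt n$, the hypothesis in (c) is their condition $\gamma^2w^2(X\mathcal A)/\sqrt n\to0$.

They state (6) with no restriction on the feasible $\Omega$, but some restriction is needed. Take $p=n$, $\mathcal A=\{\pm e_1,\pm e_2/p,\dots,\pm e_p/p\}$, $M=e_1$ and $v=e_2$. Then $\gamma\le2$ and $w(X\mathcal A)$ is of order one, so their condition holds. Since $\|e_2\|_{\mathcal A}^*=1/p\le\eta$ with probability tending to one, the second row of $\Omega$ may be zero. This makes $s=0$.

For the $\ell_1$ and nuclear norms, $\|v\|_{\mathcal A}\le\|v\|_1$, so our extra condition asks only that $\eta\to0$.

### 3.3 Minimax Lower Bound over the Tangent Cone

Let $R(X)=\inf_{\hat M}\sup_{M'\in T}\mathbb E_{M'}\big[|\hat M-M'|^2\mid X\big]$, where the infimum is over all estimators. Put $c_0=\mathbb P(N(0,1)>1)$.

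**Theorem 3 (Lower bound).** *For every fixed design $X$,*
$$
R(X)\ge\frac{c_0\sigma^2}{n}\operatorname{tr}\big[(X^*X)^{-1}\big], \tag{7}
$$
*where the trace is infinite if $X^*X$ is singular. In the Gaussian setting under (5), with probability at least $1-e^{-\delta^2/2}$,*
$$
R(X)\ge\frac{c_0\sigma^2}{(1+c)^2}\cdot\frac pn\ge\frac{c_0\sigma^2}{2(1+c)^2}\cdot\frac{(e_T\vee v_T)^2}{n}.
$$

## 4 Discussion

Inequality (7) also gives a geometric lower bound for general designs. Let $\psi=\sup_{h\in B_2^p\cap T}|Xh|$. If $X$ is injective, then $\langle g,h\rangle\le|(X^*X)^{-1/2}g|\,|Xh|$, so $w_T^2\le\psi^2\operatorname{tr}[(X^*X)^{-1}]$. Hence $R(X)\ge c_0\sigma^2w_T^2/(\psi^2n)$. This is Corollary 5 of [CLR] with the Gaussian width in place of $e_T\vee v_T$.

The lower bound is easy because the tangent cone is unbounded and has interior points. In particular, (7) shows that $R(X)=\infty$ whenever $p>n$. A lower bound over the whole cone therefore does not by itself show that (2) is optimal over a class of structured parameters.

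## 5 Proofs

We first prove the two lemmas and Theorem 1, and then turn to Theorems 2 and 3.

### 5.1 The Upper Bound

**Proof of Lemma 1.** Every $1$-Lipschitz function is a uniform limit of $1$-Lipschitz $C^1$ functions, so we may assume $f\in C^1$. For $0\le\theta\le\pi/2$, put $\alpha=\cos\theta$, $\beta=\sin\theta$, and
$$
y_k=\alpha Gk+\beta\xi,\qquad F_k(\theta)=f(y_k)+\beta\langle g,k\rangle+b_k.
$$
The claim is that $\mathbb E\max_kF_k(0)\le\mathbb E\max_kF_k(\pi/2)$.

Say that $h$ *wins* at $\theta$ if $F_h(\theta)>F_k(\theta)$ for all $k\ne h$. For fixed $\theta>0$, some index wins almost surely, because of the term in $g$. The maximum is Lipschitz in $\theta$ with the integrable constant $|G|+|\xi|+|g|$, and its derivative is $F_h'$ wherever $h$ wins. By Fubini's theorem, it suffices to prove
$$
\mathbb E\big[F_h'(\theta)\,\mathbf 1\{h\text{ wins}\}\big]\ge0\qquad(h\in S,\ 0<\theta<\pi/2). \tag{8}
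$$

Fix $h$ and $\theta$. Regard $W=(G,\xi,g)$ as one standard Gaussian vector, and let $u=\nabla f(y_h)$, so that $|u|\le1$. Then
$$
F_h'(\theta)=\langle u,\alpha\xi-\beta Gh\rangle+\alpha\langle g,h\rangle=\langle W,V\rangle,\qquad V=(-\beta uh^*,\ \alpha u,\ \alpha h)\ne0.
$$
Replace $W$ by $W+tV$ with $t\ge0$, and put $d_k=t\alpha\beta(1-\langle h,k\rangle)\ge0$. The effect is
$$
y_k\ \mapsto\ y_k+d_ku,\qquad \beta\langle g,h-k\rangle\ \mapsto\ \beta\langle g,h-k\rangle+d_k.
$$
Since $d_h=0$, neither $y_h$ nor $V$ changes. The lead $F_h-F_k$ gains $d_k$ from the linear term and loses at most $d_k$ from $f(y_k)$. So if $h$ wins at $W$, it also wins at $W+tV$.

Now condition on $y_h$. This fixes $V$, which lies in the kernel of the linear map $W\mapsto y_h$. The component of $W$ in that kernel remains standard Gaussian. Condition further on the component of $W$ orthogonal to $V$. The only variable left is $\langle W,V\rangle$, which is a centered normal. By the previous paragraph, $h$ wins on an upper half-line of its values, possibly empty or all of $\mathbb R$. A centered normal variable has nonnegative integral over such a set, which proves (8). ∎

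**Proof of Lemma 2.** (i) We may assume $L=1$ and $\mathbb Ef(\xi)=0$. Take $S=\{e_1,\dots,e_N\}\subset\mathbb R^N$, so that the vectors $\xi_i=Ge_i$ are independent copies of $\xi$.

Let $\Gamma_1,\dots,\Gamma_N$ be independent of each other and of the Gaussians, with the Gumbel law $\mathbb P(\Gamma_i\le x)=\exp(-e^{-x})$. Multiplying distribution functions gives the classical fact that $\max_i(x_i+\Gamma_i)$ has the law of $\log\sum_ie^{x_i}+\Gamma_1$. For $\tau>0$, apply Lemma 1 with $b_i=\Gamma_i/\tau$ and average over the $\Gamma_i$. This gives
$$
\mathbb E\log\frac1N\sum_{i=1}^Ne^{\tau f(\xi_i)}\le\mathbb E\log\frac1N\sum_{i=1}^Ne^{\tau g_i}\le\frac{\tau^2}2,
$$
where the last step is Jensen's inequality.

Subtracting the centered variable $\frac\tau N\sum_if(\xi_i)$ makes the integrand on the left nonnegative. As $N\to\infty$, the strong law of large numbers and Fatou's lemma therefore give $\log\mathbb Ee^{\tau f(\xi)}\le\tau^2/2$. Markov's inequality with $\tau=\delta$ proves (i).

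(ii) Lemma 1 with $f=-|\cdot|$ and $b_k=0$ gives
$$
\mathbb E\inf_{h\in S}|Gh|\ge\mathbb E|\xi|-w(S)
$$
for finite $S$. The general case follows by taking increasing finite subsets with dense union.

For $x\ge0$ we have $2x-3x^2+x^4=x(x-1)^2(x+2)\ge0$. Take $x=|\xi|/\sqrt n$, for which $\mathbb Ex^2=1$ and $\mathbb Ex^4=1+2/n$. This yields
$$
\mathbb E|\xi|\ge\sqrt n-1/\sqrt n. \tag{9}
$$
Finally, apply (i) to the $1$-Lipschitz function $G\mapsto-\inf_{h\in S}|Gh|$. ∎

**Proof of Theorem 1.** We may assume $\delta\ge1$, since otherwise the stated probability is negative.

Given $X$, the function $z\mapsto\|X^*z\|_{\mathcal A}^*=\max_{a\in\mathcal A}\langle z,Xa\rangle$ has Lipschitz constant $\max_{a}|Xa|$ and standard Gaussian mean $w(X\mathcal A)$. Apply Lemma 2(i) to this function, and Lemma 2(ii) to the unit vectors of $T$. By (5), $1/\sqrt n+w_T+\delta\le c\sqrt n$. So with probability at least $1-2e^{-\delta^2/2}$,
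$$
\|X^*Z\|_{\mathcal A}^*\le\lambda\qquad\text{and}\qquad|Xh|\ge(1-c)|h|\quad\text{for all }h\in T.
$$
On this event $M$ is feasible in (2). Hence $H=\hat M-M$ lies in $T$, and $\|X^*XH\|_{\mathcal A}^*\le2\lambda$ by the triangle inequality. Therefore
$$
|XH|^2=\langle X^*XH,H\rangle\le2\lambda\|H\|_{\mathcal A}\le2\lambda\gamma|H|\le\frac{2\lambda\gamma}{1-c}\,|XH|.
$$
This is the third bound. The other two follow from $|H|\le|XH|/(1-c)$ and $\|H\|_{\mathcal A}\le\gamma|H|$. ∎

### 5.2 Inference

Part (a) combines the low $M^*$ estimate, derived as in [G88], with Hahn–Banach duality. The lower bound on $s$ in part (c) adapts an argument of Javanmard and Montanari [JM].

**Proof of Theorem 2.** (a) We may assume $n\ge4$, since otherwise the claim is empty. Then $\sqrt n-1/\sqrt n\ge3\sqrt n/4$. Put
$$
r=4w(\mathcal A)/\sqrt n,\qquad S=\{h:\ |h|=1,\ r\|h\|_{\mathcal A}\le1\}.
$$
If $S$ is nonempty, then $w(S)\le w(\mathcal A)/r=\sqrt n/4$. By Lemma 2(ii) with deviation $\sqrt n/4$, the kernel of $X$ misses $S$ with probability at least $1-e^{-n/32}$. On this event, $|h|\le r\|h\|_{\mathcal A}$ for all $h\in\ker X$.

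By the Hahn–Banach theorem, the functional $\langle e_i,\cdot\rangle$ on $\ker X$ then extends to some $\langle z_i,\cdot\rangle$ with $\|z_i\|_{\mathcal A}^*\le r$. The vector $e_i-z_i$ is orthogonal to $\ker X$, so it lies in the range of $X^*X$. Thus (4) is feasible at level $r$.

It remains to compare $w(\mathcal A)$ with $w(X\mathcal A)=\mathbb E_\xi\|X^*\xi\|_{\mathcal A}^*$. Given $\xi$, the vector $X^*\xi$ has the law of $|\xi|g/\sqrt n$. So (9) gives $\mathbb Ew(X\mathcal A)\ge\frac34w(\mathcal A)$. Also,
$$
|w(X\mathcal A)-w(X'\mathcal A)|\le\mathbb E_\xi|(X-X')^*\xi|\le|X-X'|,
$$
so $w(X\mathcal A)$ is $n^{-1/2}$-Lipschitz in $G$. Since the convex hull of $\mathcal A$ contains two opposite unit vectors, $w(\mathcal A)^2\ge2/\pi$. Lemma 2(i) now gives
$$
\mathbb P\big(w(X\mathcal A)<w(\mathcal A)/2\big)\le e^{-nw(\mathcal A)^2/32}\le e^{-n/51}.
$$
Outside this event, $r\le8w(X\mathcal A)/\sqrt n$. This proves (a).

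(b) The definition of $\tilde M$ gives the decomposition with $\Delta=(I-\Omega X^*X)H$, where $H=\hat M-M$. By (4),
$$
|\Delta_i|=|\langle e_i-X^*X\Omega^*e_i,H\rangle|\le\eta\|H\|_{\mathcal A},
$$
and Theorem 1 bounds the right side.

(c) The expansion follows from (b) and $|\langle v,\Delta\rangle|\le\|v\|_1\|\Delta\|_\infty$. For (6), it is then enough to show that $s\ge1-o_P(1)$. By (4),
$$
1=\langle v-X^*X\Omega^*v,v\rangle+\langle X\Omega^*v,Xv\rangle\le\eta\|v\|_1\|v\|_{\mathcal A}+s|Xv|.
$$
Since $|Xv|\to1$ in probability, this settles the case $\eta\|v\|_{\mathcal A}\to0$.

Suppose instead that $p\ge n$, so that $X$ is almost surely onto. The average of $\|X^*\zeta\|_{\mathcal A}^*$ over unit vectors $\zeta$ is $w(X\mathcal A)/\mathbb E|\xi|<\eta$. Choose a unit vector $\zeta=Xq$ with $\|X^*\zeta\|_{\mathcal A}^*\le\eta$. Both matrices $\Omega\pm vq^*$ are feasible at level $2\eta$. Their values of $s$ are $|X\Omega^*v\pm\zeta|$, and one of these is at least $1$. ∎

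### 5.3 The Lower Bound

We use Assouad's hypercube method [A].

**Proof of Theorem 3.** Let $q_1,\dots,q_p$ be an orthonormal eigenbasis of $X^*X$. Choose any $r_i>0$ with $r_i|Xq_i|\le\sigma/\sqrt n$. The cone $T$ contains a neighborhood of $-M$. So for $m=-tM$ with $t$ large, it contains all the points
$$
M_\varepsilon=m+\sum_i\varepsilon_ir_iq_i,\qquad\varepsilon\in\{\pm1\}^p.
$$
Draw $\varepsilon$ uniformly. Given the other signs, the two laws of $Y$ corresponding to $\varepsilon_i=\pm1$ are Gaussian with covariance $\sigma^2I_n/n$, and their means are at most $2\sigma/\sqrt n$ apart. Every guess of $\varepsilon_i$ is therefore wrong with probability at least $c_0$.

Given any estimator $\hat M$, guess $\varepsilon_i$ by the sign of $\langle\hat M-m,q_i\rangle$. A wrong guess implies $\langle\hat M-M_\varepsilon,q_i\rangle^2\ge r_i^2$. Hence $R(X)\ge c_0\sum_ir_i^2$, and taking the supremum over the $r_i$ proves (7).

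The Cauchy–Schwarz inequality gives $\operatorname{tr}[(X^*X)^{-1}]\ge p^2/|X|^2$. By Lemma 2(i) and (5), with probability at least $1-e^{-\delta^2/2}$,
$$
|X|\le\sqrt p+\delta/\sqrt n\le(1+c)\sqrt p.
$$
This gives the bound in terms of $p$.

Finally, $v_T^2\le p$ by definition. The covering number of $B_2^p\cap T$ is $1$ for $\epsilon>1$. For $\epsilon\le1$ it is at most $(1+2/\epsilon)^p$, by comparing volumes for a maximal $\epsilon$-separated set. Thus $e_T^2\le\sup_{\epsilon\le1}\epsilon^2p\log(1+2/\epsilon)\le2p$. ∎
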